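# Tails of the traveling length and traveling time in critical percolation clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a tracer convected between two wells at distance $r$ on a critical site percolation cluster of the triangular lattice. We prove that it reaches distance $R\gg r$ with probability $R^{-5/4+o(1)}$. We also prove that the scaling exponent $d_{\tilde\ell}$ and the tail exponent $g_{\tilde\ell}$ of the traveling length obey $(g_{\tilde\ell}-1)d_{\tilde\ell}=5/4$ exactly. For the traveling time we obtain two-sided bounds, including $g_{\tilde t}>1.546$. If the time has the usual scaling form, these bounds give $(g_{\tilde t}-1)d_{\tilde t}<1.244$. Length and time therefore cannot obey a common scaling relation.

---

How far and for how long an injected fluid travels between two wells is a basic question about disordered rock. Lee *et al.* [1] simulated a tracer convected through a critical percolation cluster. For its traveling length $\tilde\ell$, traveling time $\tilde t$ and minimal traveling time $t_{min}$ they found distributions of the form

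$$P(x)\sim r^{-d_x}\,(x/r^{d_x})^{-g_x}\exp\!\big[-a_x(x/r^{d_x})^{-\phi_x}\big].\tag{1}$$

Taking time to be a power of length, they argued that $(g_x-1)d_x$ is the same for the time and the length of the fastest path. Later simulations [2–4] extended this picture, but Refs. [1] and [4] disagree about $g_{\tilde\ell}$. For the purely geometric shortest path, Grassberger and Ziff [5] predicted that the product is the four-arm exponent $5/4$. More recently, the backbone dimension $d_B=1.643333\ldots$ has been found exactly [6], and the resistance exponent $\zeta\in[3/4,4/3]$ has been shown to exist [7]. We know of no rigorous determination of a tail exponent for the tracer. Here we prove that the product is $5/4$ for the traveling length, and that this law fails for the traveling time.

We work on the triangular lattice, where the arm exponents are known. Each site is open with probability $1/2$, and adjacent open sites are joined by a unit resistor. Distances are measured in the maximum norm of the lattice coordinates. We write $\Lambda_s(z)$ for the box of radius $s$ about $z$, and $\Lambda_s=\Lambda_s(0)$.

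A unit flow $i$ enters at $A=0$ and leaves at a site $B$ chosen uniformly at distance $r\ge2$. As in Ref. [1], the tracer picks an outgoing bond $e$ with probability proportional to $|i_e|$ and spends time $1/|i_e|$ on it. We write $\mathbf P_r$ and $\mathbf E_r$ for the joint law and mean, conditioned on $A$ and $B$ being connected.

We do not assume Eq. (1). Instead we define

$$\begin{aligned}
g_x&=1+\sup\{k:\ \mathbf E_r\,x^k<\infty\},\\
d_x&=\inf\{\beta:\ \mathbf P_r(x>r^\beta)\le r^{-c}\text{ for some }c>0\text{ and all large }r\},\\
c_x&=\sup\{\beta:\ \mathbf P_r(x<r^\beta)\text{ decays faster than every power of }r\}.
\end{aligned}\tag{2}$$

These numbers always exist. If Eq. (1) holds, then $g_x$ and $d_x$ are the exponents appearing there, and the cutoff exponent $c_x$ equals $d_x$.

*For every fixed $r\ge2$ we prove that*

$$\mathbf P_r(\text{the tracer leaves }\Lambda_R)=R^{-5/4+o(1)},\tag{3}$$

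$$(g_{\tilde\ell}-1)\,d_{\tilde\ell}=\frac54,\qquad \max(1,\zeta)\le d_{\tilde\ell}\le\frac{d_B+\zeta}{2},\tag{4}$$

$$0.546<\frac{4-d_B+\zeta}{3d_B+\zeta}\ \le\ g_{\tilde t}-1\ \le\ \frac{2+\zeta-c_{\tilde\ell}}{c_{\tilde t}+c_{\tilde\ell}}.\tag{5}$$

We also show that $c_{\tilde\ell}\ge\max(1,\zeta)$ and $c_{\tilde t}\le d_B$. The upper bound in Eq. (5) then gives

$$(g_{\tilde t}-1)\,c_{\tilde t}\le\frac{2d_B}{d_B+1}<1.244<\frac54.\tag{6}$$

Thus the traveling time cannot satisfy both Eq. (1) and the law (4). Long paths come from wells that are close in space but connected only by a long detour. Long times also come from weak currents that leak around large loops. Table I compares the results with simulations.

| Exponent | Simulations | Proved here | With measured inputs |
|---|---|---|---|
| $g_{\tilde\ell}$ | $2.00\pm0.05$ [1], $1.82\pm0.05$ [4] | $1+5/(4d_{\tilde\ell})$ | $2.03\pm0.02$ |
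| $g_{\tilde t}$ | $1.62\pm0.05$ [1] | Eq. (5) | $1.56$ to $1.62$ |
| $g_{t_{min}}$ | $1.90\pm0.05$ [1] | at least $1+5/(4d_B)>1.760$ | |

Table I. Tail exponents. The last column assumes universality and Eq. (1). It uses $d_{\tilde\ell}=1.21\pm0.02$ and $d_{\tilde t}=1.64$ [1], and $\zeta=0.983$ [8]. The law (4) applied to the time would give $g_{\tilde t}=1.76$.

The rest of the paper contains the proofs. We collect estimates on the medium in Eqs. (7)–(15), and prove Eq. (3) and the lower bounds on $g_x$ in Eqs. (16)–(21). The upper bounds on $g_x$ come last.

Throughout, $R$ is large, and an event is *negligible* if its probability is smaller than every power of $1/R$. We write $X\preceq Y$ if, for each $\epsilon>0$, $X\le R^\epsilon Y$ outside a negligible event. Such estimates hold simultaneously for all boxes in $\Lambda_{R^2}$, and they survive conditioning on events of polynomial probability. They also hold simultaneously for all configurations obtained by closing at most twelve sites of $\Lambda_{R^2}$, since closing given sites changes probabilities by a bounded factor. Negligible events can be dropped from averages of polynomially bounded quantities.

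We use the Russo–Seymour–Welsh (RSW), Harris and van den Berg–Kesten (BK) inequalities, together with separation and quasi-multiplicativity of arms [9]. The probability that given arms cross from distance $w$ to distance $s$ is $\preceq(w/s)^\alpha$, where

- $\alpha=5/48$ for one open arm, and $\alpha=5/4$ for four alternating arms [10];
- $\alpha=2-d_B$ for two disjoint open arms [6];
- $\alpha=5/4$ for four disjoint open arms, whose true exponent is larger [11].

It follows that two sites at distance $r$ are connected with probability $r^{-5/24+o(1)}$. Moreover, under $\mathbf P_r$ their cluster leaves $\Lambda_R$ with probability at most $C(r/R)^c$.

Let $\omega$ be the set of open sites. Đanković, Markering, Miller and Yuan [7] proved that the largest clusters of $\omega\cap\Lambda_s$ converge, with resistance rescaled by $s^{\zeta+o(1)}$ and mass by $s^{91/48+o(1)}$. The limits are compact spaces of positive mass, mapped continuously into the plane. We need only the following consequence. For fixed $\delta,\epsilon>0$, with probability tending to one, every cluster of $\omega\cap\Lambda_s$ of diameter at least $\delta s$ has

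- resistance diameter at most $s^{\zeta+\epsilon}$;
- resistance at least $s^{\zeta-\epsilon}$ between any two of its sites at distance at least $\delta s$;
- at least $s^{91/48-\epsilon}$ sites.

We next recall some facts about flows [12]. Let $i^{ab}$ be the unit flow from $a$ to $b$, let $\rho_{ab}$ be the resistance, and let $\langle\cdot\rangle$ denote the tracer average in a fixed cluster. The potential decreases along the tracer path, so the path is self-avoiding. By conservation it uses bond $e$ with probability $|i_e|$, and its reversal is the tracer of the reversed flow. Hence

$$\langle\tilde\ell\rangle=L_{ab}\equiv\sum_e|i_e^{ab}|,\qquad\langle\tilde t\rangle=N_{ab},\qquad\rho_{ab}\le\tilde\ell\le\tilde t,\tag{7}$$

where $N_{ab}$ is the number of current-carrying bonds. By linearity, a potential flow whose sources have total strength $J$ is a combination of unit flows with weights summing to $J$. We write $\|\phi\|^2=\sum_e\phi_e^2$ for the energy of a flow.

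For boxes $\Lambda\subset\Lambda'$, let $K$ be the conductance between $\Lambda$ and the outside of $\Lambda'$. Let $\chi$ be the corresponding potential, equal to $1$ on $\Lambda$ and $0$ off $\Lambda'$. Suppose $0\le v\le1$ is harmonic on $\omega\cap\Lambda'$. Decompose $\nabla v$ into weighted streamlines that begin and end outside $\Lambda'$. Those that meet $\Lambda$ form a flow $\phi$, of total weight $J$, which equals $\nabla v$ on $\Lambda$. We have $\|\phi\|^2\le\sum|\phi||\nabla v|\le J$ and $2J\le\sum|\phi||\nabla\chi|\le\sqrt{JK}$. Therefore

$$\sum_{e\subset\Lambda}|\nabla v|^2\le\|\phi\|^2\le J\le K.\tag{8}$$

We will often count boxes with arms. Among the boxes of a grid of mesh $w$ that meet $\Lambda_s$, the number with arms of exponent $\alpha$ reaching distance $s$ is

$$\preceq(s/w)^{2-\alpha}.\tag{9}$$

Constant factors in $w$ and $s$ do not matter. The proof is the usual moment estimate [13]. Measure lengths in units of $w$ and take $k$ grid points. Let $\delta_1,\dots,\delta_{k-1}$ be the edge lengths of their minimal spanning tree, put $\delta_0=s/w$, and let $n_j$ count the $\delta_i$ exceeding $2^j$.

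For all but $O(k^2)$ values of $j$, no two points are at a distance within a factor $8$ of $2^j$. On each run of the remaining values, the points form $n_j$ separated groups, each surrounded by an annulus spanning the run. All these annuli are disjoint and must be crossed by the arms. The probability is thus $\preceq\prod_j2^{-\alpha n_j}\asymp\prod_i\delta_i^{-\alpha}$. Summing over trees and positions bounds the $k$th moment by $R^{o(1)}(s/w)^{k(2-\alpha)}$, and Markov's inequality gives Eq. (9).

We also need to turn likely bounds into bounds with negligible exceptions [14]. Let $0\le Y(z,s)\le Cs^2$ be a translation-covariant quantity determined by the sites of $\Lambda_{9s}(z)$. Call it *subadditive* if $Y(0,s)\le\sum_zY(z,w)$ for every large $n$ and all large $s$, with $w=\lfloor s/n\rfloor$. The sum runs over at most $Cn^2$ fixed sites, each within distance $20w$ of at most $C$ others, with $C$ independent of $n$. For subadditive $Y$ and $\beta>0$,

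$$\mathbf P\big(Y(0,s)>s^\beta\big)\to0\quad\Longrightarrow\quad Y(z,s)\preceq s^\beta.\tag{10}$$

To see this, let $X_z$ be $Y(z,w)$ if this exceeds $w^\beta$, and $0$ otherwise. If $m$ of the $X_z$ are nonzero, then $(\sum X_z)^p\le m^{p-1}\sum X_z^p$. Also $m\le C+1+m_z$, where $m_z$ is independent of $X_z$ and tends to zero in probability at fixed $n$. For large $s$ this gives

$$\|Y(0,s)\|_p\le Cn^2w^\beta+C'n^{2/p}\|Y(0,w)\|_p,$$

with $C'$ independent of $n$. For $p>2/\beta$, choose $n$ with $C'n^{2/p-\beta}\le1/2$. Iteration yields $\|Y(0,s)\|_p\le C_ps^\beta$, and Eq. (10) follows.

First let $Y(z,s)$ be the sum of the resistance diameters of the *large* clusters of $\omega\cap\Lambda_s(z)$, meaning those of diameter at least $s/2$. Cover the box by amply overlapping sub-boxes contained in it. Each large cluster is then a connected union of large clusters of sub-boxes. So $Y$ is subadditive, by Rayleigh monotonicity and the triangle inequality, and Eq. (10) gives $Y\preceq s^\zeta$. A smaller cluster is large in a smaller box. Hence

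$$\text{every cluster of }\omega\cap\Lambda_s(z)\text{ has resistance diameter }\preceq s^\zeta.\tag{11}$$

Opposite bounds follow from a Peierls argument. Fix $\eta>0$. Call $\Lambda_w(z)$ regular if its conductance to the outside of $\Lambda_{2w}(z)$ is at most $w^{-\zeta+\eta}$, and each cluster of $\omega\cap\Lambda_{3w}(z)$ of diameter at least $w$ has at least $w^{91/48-\eta}$ sites.

A box is regular with probability tending to one. Indeed, by Menger's theorem and BK, two separated sub-annuli can each be blocked by a set of sites whose size is tight. Conductance is the modulus of the family of crossing paths, so it is subadditive in that family. It is therefore at most the sum of the conductances between pairs of sites, one from each set, and Ref. [7] bounds these.

Take $w=sR^{-\eta}$ with $s\ge R^{2\eta}$. Outside a negligible event, an annulus of size $s$ and fixed shape contains a circuit of at most $CR^{2\eta}$ regular boxes, and every crossing meets one of them. Smaller $s$ are trivial up to a factor $R^{O(\eta)}$. Since $\eta$ is arbitrary,

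$$K\preceq s^{-\zeta},\qquad M\succeq s^{91/48}.\tag{12}$$

Here $K$ is the conductance of such an annulus. The quantity $M$ is the mass of the cluster of $a$ in $\omega\cap\Lambda_s(a)$, for any $a$ whose cluster leaves that box.

The traveling length is governed by a local quantity. Let $V(z,s)$ be the largest value of $\sum_{e\subset\Lambda_s(z)}|\nabla v|$ over functions $0\le v\le1$ that are harmonic on $\omega\cap\Lambda_{8s}(z)$. It is subadditive, because $v$ is admissible in every small sub-box. Define

$$\theta=\inf\{\beta>0:\ \mathbf P(V(0,s)>s^\beta)\to0\},\qquad d=\zeta+\theta.$$

By Eq. (10), $V(z,s)\preceq s^\theta$. We will show that $d_{\tilde\ell}=d$ and $g_{\tilde\ell}-1=5/(4d)$.

Suppose $a$ and $b$ lie in a cluster of diameter at most $s$. All but $O(1)$ of its bonds are covered by $O(\log s)$ boxes whose eightfold enlargements avoid the wells. The potential has range $\rho_{ab}$, so

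$$L_{ab}\preceq\rho_{ab}\,s^\theta\preceq s^d.\tag{13}$$

A current-carrying bond has two disjoint open arms reaching the wells. Applying Eq. (9) in the same covering shows, for any pair of wells, that

$$\text{the number of current-carrying bonds in }\Lambda_s\text{ is }\preceq s^{d_B}.\tag{14}$$

Under $\mathbf P_r$ the cluster lies in $\Lambda_{r^{1+\epsilon}}$, except with a probability that decays as a power of $r$. Markov's inequality thus gives $d_{\tilde\ell}\le d$ and $d_{\tilde t}\le d_B$. Since $L_{ab}^2\le\rho_{ab}N_{ab}$, it also gives $d_{\tilde\ell}\le(d_B+\zeta)/2$. Finally $\tilde\ell\ge r$, and $\tilde\ell\ge\rho_{AB}\succeq r^\zeta$ by Eq. (12). Altogether,

$$\max(1,\zeta)\le c_{\tilde\ell}\le d_{\tilde\ell}\le d,\qquad c_{\tilde\ell}\le c_{\tilde t}\le d_{\tilde t}\le d_B.\tag{15}$$

We now estimate how much current escapes from the wells. Let $I_R$ be the probability, in a fixed cluster, that the tracer leaves $\Lambda_R(A)$. For fixed $r$ and $0<q\le1$ we claim that

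$$\mathbf E_r\,I_R^{\,q}\preceq R^{-5/4}+R^{-2+d_B-q(d_B+\zeta)/2}.\tag{16}$$

The idea is to sum over all positions of the wells and use reciprocity. Fix a displacement $u$ and place the wells at $z$ and $z+u$, with $z\in\Lambda_{R/8}$. Set $I_R(z)=0$ if they are not connected.

By Menger's theorem and BK, a set of $\preceq1$ sites blocks all open crossings of $\Lambda_{3R/4}\setminus\Lambda_{R/2}$. An escaping tracer uses a bond $f$ at one of these sites. Let $v_f\in[0,1]$ be the potential of a unit flow between the ends of $f$, extended by zero to other clusters. Reciprocity gives

$$I_R(z)\le\sum_f|v_f(z)-v_f(z+u)|.$$

By Eqs. (8) and (12), the energy of $v_f$ in $\Lambda_{R/4}$ is $\preceq R^{-\zeta}$.

Assign to $z$ the smallest dyadic $s\ge2r$ such that the wells are connected inside $\Lambda_s(z)$. Unless $s$ is the smallest allowed value, four alternating arms run from $\Lambda_r(z)$ to distance $s/2$. By Eq. (9), a box of size $s$ contains $\preceq s^{3/4}$ sites of class $s$. Likewise, all classes $s>R/100$ together contain $\preceq R^{3/4}$ sites, and for these we use $I_R\le1$.

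For $s\le R/100$, tile $\Lambda_{R/8}$ by boxes $\Lambda_s(y)$. Let $o_y$ be the largest value of $|v_f(z)-v_f(z+u)|$ over sites $z$ of class $s$ in the tile. By Eq. (11), $o_y^2$ is $\preceq s^\zeta$ times the energy of $v_f$ in $\Lambda_{2s}(y)$. Hence $\sum_yo_y^2\preceq(s/R)^\zeta$.

If $o_y\ne0$, then $\Lambda_{2s}(y)$ carries current and so has two disjoint open arms to distance $R/8$. There are $\preceq(R/s)^{d_B}$ such tiles. By Hölder's inequality, the contribution of class $s$ to $\sum_zI_R(z)^q$ is

$$\preceq s^{3/4}(R/s)^{d_B-q(d_B+\zeta)/2}.$$

This is largest at one end of the range of $s$. Summing over $s$, averaging, and dividing by the number of positions $z$ proves Eq. (16).

For adjacent wells only the smallest class occurs. Because $d_B-\zeta<1$, we obtain

$$\mathbf E_r\,I_R\preceq R^{-5/4},\qquad\text{and}\qquad\mathbf E\,I_R\preceq R^{-3/2}\ \text{ for adjacent wells}.\tag{17}$$

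Conversely, take $B=(r,0)$ and four separated alternating arms to distance $R$. Attach the open arms to the wells, join the closed arms between the wells, and join the open arms outside $\Lambda_R$. This event has probability $R^{-5/4+o(1)}$, and on it every path from $A$ to $B$ leaves $\Lambda_R$. This proves Eq. (3).

The lower bounds for the two times follow at once. Let $T_R$ be the time, and $\ell_R$ the number of steps, spent on bonds that lie in $\Lambda_{2R}$ but not in $\Lambda_R$. For $0<k<1$, Hölder's inequality and Eq. (14) give

$$\langle T_R^k\rangle\le I_R^{1-k}\langle T_R\rangle^k\preceq I_R^{1-k}R^{kd_B}.$$

Sum over dyadic $R$ and use Eq. (16) with $q=1-k$. Then $\mathbf E_r\tilde t^{\,k}$ is finite if $kd_B<5/4$ and $k(3d_B+\zeta)<4-d_B+\zeta$. For $3/4\le\zeta\le4/3$ the second condition implies the first, and its threshold exceeds $0.546$. This is the lower bound in Eq. (5).

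If $I_R\le1/2$, Eq. (14) shows that some tracer path inside $\Lambda_R$ takes time $\preceq R^{d_B}$. The event $I_R>1/2$ has probability $\preceq R^{-5/4}$. Hence $g_{t_{min}}-1\ge5/(4d_B)$, as stated in Table I.

For the length we need two moments. Cover the shell of $\ell_R$ by boundedly many boxes of radius $R/100$, and consider a cluster of $\omega$ restricted to the ninefold enlargement of one of them. Let $o$ be the oscillation of the potential on this cluster. Its energy is the mean potential drop that the tracer accumulates there, which is at most $I_{R/2}\,o$. By Eq. (11), $o^2\preceq R^\zeta I_{R/2}\,o$. The bound on $V$ then gives

$$\langle\ell_R\rangle\preceq I_{R/2}\,R^d.\tag{18}$$

For the second moment, take any wells and any set $F$ of bonds in $\Lambda_{10R}$. Let $\ell_F$ be the number of traversed bonds of $F$. We claim that

$$\langle\ell_F^2\rangle\preceq R^d\,\langle\ell_F\rangle.\tag{19}$$

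The difficulty is that a tracer may ride a weak stream through a region of strong flow. We show that this is harmless in any region with at most three gates.

Fix an integer $n\approx R^\eta$ and use nested grids whose meshes are powers of $n$. Assign each bond to the box containing one specified end. Let $\ell_Q$ count the traversed bonds of $F$ assigned to $Q$, and let $Z(s)=\sum_Q\langle\ell_Q^2\rangle$, summed over the boxes of mesh $s$.

Divide a box $Q$ of mesh $s>n^{10}$ into $n^{20}$ *cells* of mesh $s/n^{10}$. A cell is *good* if it is farther than $3s/n$ from the wells, and a set $\Gamma$ of at most three sites blocks all open crossings from its unit neighborhood to distance $s/n$. The cells near the wells lie in $O(1)$ boxes of mesh $s/n$. By Menger's theorem, every other bad cell has four disjoint open arms. By Eq. (9) there are $\preceq n^2(n^9)^{3/4}$ such cells, and hence at most $n^{10}$ outside a negligible event.

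For a good cell, let $U$ be the union of the clusters of $\omega\setminus\Gamma$ that contain its bonds. The tracer visits $U$ in *passages*, each joining two distinct sites of $\Gamma$. Let $J$ be the mean number of passages, which is the total inflow to $U$. Superposition and Eq. (13), applied to $\omega\setminus\Gamma$, give $\sum_{e\subset U}|i_e|\preceq Js^d$.

Call a site of $\Gamma$ *strong* if it is visited with probability at least $J/4$. At most one site is not strong. Indeed, given any two sites of $\Gamma$, every passage has an end at one of them, and each site is an end of at most two passages. So $J$ is at most twice the sum of their visiting probabilities. It follows that every passage starts or ends at a strong site.

For a strong site $p$, let $X_p$ count the bonds of $F$ in the cell that are used by the passage starting at $p$. Given that $p$ is visited, the mean of $X_p$ is at most $(4/J)\sum_{e\subset U}|i_e|\preceq s^d$. If two good cells are more than $5s/n$ apart, their passages occupy disjoint time intervals. The Markov property at the start of the later passage gives

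$$\langle X_pX_{p'}\rangle\preceq s^d\big(\langle X_p\rangle+\langle X_{p'}\rangle\big).$$

Passages that end at strong sites obey the same bound, by time reversal.

Now split $\ell_Q$ into four parts: cells near the wells, other bad cells, and the two kinds of passages. Bound the square of the sum by four times the sum of the squares. Cells near the wells, and nearby pairs of good cells, contribute at most $CZ(s/n)$ in total. The other bad cells are handled by the Cauchy–Schwarz inequality, and distant good pairs by the last display. Outside a negligible event,

$$Z(s)\le CZ(s/n)+Cn^{10}Z(s/n^{10})+n^{21}s^d\langle\ell_F\rangle.\tag{20}$$

For $s\le n^{10}$ we have trivially $Z(s)\le Cs^2\langle\ell_F\rangle$. Since $d\ge1$, iterating Eq. (20) to depth $O(1/\eta)$ gives $Z(s)\le C_\eta n^{21}s^d\langle\ell_F\rangle$. Taking $s$ between $10R$ and $10nR$, with $\eta$ arbitrary, proves Eq. (19).

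Equations (17)–(19) and Hölder's inequality now yield

$$\mathbf E_r\,\ell_R^k\preceq R^{kd-5/4}\qquad(0<k\le2).\tag{21}$$

Summing over dyadic $R$ shows that $g_{\tilde\ell}-1\ge5/(4d)$.

To finish Eq. (4) we must prove $d_{\tilde\ell}\ge d$ and $g_{\tilde\ell}-1\le5/(4d)$. If $\theta=0$, the first follows from Eq. (15). The second then holds because $\tilde\ell\ge\rho_{AB}\succeq R^\zeta$ on the four-arm event used for Eq. (3).

Suppose therefore that $\theta>0$, and fix a small $\epsilon<\theta$. By the definition of $\theta$, there are arbitrarily large $R$ for which the following event has probability bounded below: some $0\le v\le1$, harmonic on $\omega\cap\Lambda_{8R}$, satisfies

$$\sum_{e\subset\Lambda_R}|\nabla v|\ge R^{\theta-\epsilon}.\tag{22}$$

We work along these $R$.

To bound $d_{\tilde\ell}$, require also a closed circuit in $\Lambda_{10R}\setminus\Lambda_{9R}$, which is an independent event. Let $\chi$ be the potential equal to $1$ on $\Lambda_R$ and $0$ off $\Lambda_{2R}$. The Laplacian of $\chi v$ at a site is $v\Delta\chi$ plus the sum of $\nabla\chi\nabla v$ over the adjacent bonds. By Eqs. (8) and (12), its total absolute mass is $\preceq R^{-\zeta}$. Superposition and Eq. (22) then provide connected sites $a,b\in\Lambda_{3R}$ with $L_{ab}\succeq R^{d-\epsilon}$.

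Put $s=R^{1-2\epsilon}$. By Eq. (13), the cluster leaves $\Lambda_s(a)$ and $\Lambda_s(b)$. If $a'$ is connected to $a$ inside $\Lambda_s(a)$, then $L_{aa'}\preceq s^\zeta R^\theta\le R^{d-3\epsilon/2}$, and likewise for $b$. Now $L$ obeys the triangle inequality. So by Eq. (12) there are $\succeq s^{91/24}$ pairs $a',b'\in\Lambda_{4R}$ with $L_{a'b'}\succeq R^{d-\epsilon}$, and most of them are more than $\sqrt R$ apart.

For each such pair, Eq. (19) and the Paley–Zygmund inequality give $\tilde\ell\ge R^{d-2\epsilon}$ with tracer probability $\succeq R^{-\epsilon}$. The mean number of all connected pairs in $\Lambda_{4R}$ is $\preceq R^{91/24}$. Hence some $r\in[\sqrt R,8R]$ satisfies $\mathbf P_r(\tilde\ell>r^{d-3\epsilon})\ge r^{-20\epsilon}$. As $\epsilon$ is arbitrary, $d_{\tilde\ell}=d$.

To bound $g_{\tilde\ell}$ we must realize Eq. (22) with wells at a fixed distance. We find such wells by perturbing the medium. By the Harris inequality we can couple $\omega^-\subset\omega\subset\omega^+$ as follows. The configuration $\omega^-$ is conditioned on a closed circuit in $\Lambda_{5R}\setminus\Lambda_{4R}$, and $\omega^+$ on an open circuit in $\Lambda_{7R}\setminus\Lambda_{6R}$. Each equals $\omega$ off its annulus, and by RSW each has a law of bounded density with respect to that of $\omega$.

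Let $\sigma$ be the sign of $\nabla v$ on the open bonds of $\Lambda_R$, and zero elsewhere. Let $\Pi_\pm$ be the orthogonal projection onto the circulations, or source-free flows, of $\omega^\pm$. These spaces are nested, so

$$D\equiv\|\Pi_+\sigma\|^2-\|\Pi_-\sigma\|^2=\|\Pi_+\sigma-\Pi_-\sigma\|^2.$$

On the event (22), $D$ is large. Take the streamlines of Eq. (8) with $\Lambda=\Lambda_{5R}$ and $\Lambda'=\Lambda_{8R}$, and trim each at its first and last visits to the open circuit. Join its two ends by a unit flow in $\omega^+\setminus\Lambda_{5R}$. This flow can be given energy $\preceq R^\zeta$, by the bound $Y\preceq R^\zeta$ in boundedly many boxes covering the circuit.

The result is a circulation $\phi$ on $\omega^+$ that equals $\nabla v$ in $\Lambda_{5R}$ and has $\|\phi\|^2\preceq J+J^2R^\zeta\preceq R^{-\zeta}$. The circulation $\Pi_-\sigma$ is supported in $\omega\cap\Lambda_{5R}$, where $\phi$ is a gradient, so it is orthogonal to $\phi$. Thus $R^{\theta-\epsilon}\le(\sigma,\phi)=(\Pi_+\sigma-\Pi_-\sigma,\phi)$, which gives

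$$D\succeq R^{2\theta+\zeta-2\epsilon}.\tag{23}$$

Now keep $\sigma$ fixed and resample the sites of $\Lambda_{3R}\setminus\Lambda_{2R}$ at rate one, identically in all three configurations, up to time $\tau=R^{-3/4+\epsilon}$. Whenever this annulus contains a closed circuit, $D=0$. Let $f_1,\dots,f_4$ be the indicators of closed crossings of four rectangles that together produce such a circuit, and let $f$ be their product.

Garban, Pete and Schramm [15] proved that the covariance $C_\tau(f_j)$ of a crossing at times $0$ and $\tau$ tends to zero when $\tau$ exceeds $R^{-3/4}$ by a power of $R$. The same holds for $f$, by the standard identity [16]

$$C_\tau(f)=\int_\tau^\infty e^{-u}\sum_z\mathbf E\big[\partial_zf(\omega_0)\,\partial_zf(\omega_u)\big]\,du,$$

where $\partial_zf$ is half the change in $f$ on opening $z$. Indeed, $0\le-\partial_zf\le-\sum_j\partial_zf_j$, so $C_\tau(f)\le C_\tau(\sum_jf_j)\le4\sum_jC_\tau(f_j)$. Since $C_{2\tau}(f)$ is the variance of $\mathbf E[f(\omega_\tau)\mid\omega_0]$, the circuit at time $\tau$ is asymptotically independent of the initial state. Its probability is bounded below, so Eq. (23) gives

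$$\mathbf E|D_\tau-D_0|\succeq R^{2\theta+\zeta-2\epsilon}.\tag{24}$$

We compare this with the effect of a single site $z$. Close $z$, and let $L_z$ be the largest value of $\sum_{e\subset\Lambda_R}|i_e^{yy'}|$ over connected neighbors $y,y'$ of $z$, or zero if there are none. Restore the bonds at $z$ one at a time. A bond whose ends are not yet connected creates no circulation. Otherwise, let $j$ be the unit flow and $\rho$ the resistance between its ends just before it is added. It increases $\|\Pi\sigma\|^2$ by $(\sigma,j)^2/(1+\rho)$.

The potential of $j$ has range $\rho$ and is harmonic in $\Lambda_{2R-1}$, so the bound on $V$ gives $|(\sigma,j)|\preceq\rho R^\theta$. Away from $z$, the flow $j$ has at most six sources and sinks, each of strength at most one, so also $|(\sigma,j)|\le3L_z$. A flip at $z$ therefore changes $\|\Pi\sigma\|^2$ by $\preceq R^\theta L_z$, whatever $\sigma$ is.

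By stationarity and the bounded densities, $\mathbf E|D_\tau-D_0|\preceq\tau R^\theta\sum_z\mathbf EL_z$. With Eq. (24), some site $z$ of the annulus satisfies

$$\mathbf EL_z\succeq R^{d-5/4-3\epsilon}.\tag{25}$$

The neighbors $y,y'$ are at distance at most $2\le r$. If $L_z>0$, follow an open path from $y'$ to its first site $b$ at distance $r$ from $y$. Then $i^{yy'}$ differs from $i^{yb}$ by boundedly many unit flows between adjacent sites. By Eqs. (17) and (18), these contribute $\preceq R^{d-3/2}$ to the mean, which is too small to affect Eq. (25).

So $\ell^*=\ell_{R/2}+\ell_R+\ell_{2R}+\ell_{4R}$ satisfies $\mathbf E_r\ell^*\succeq R^{d-5/4-3\epsilon}$. On the other hand, $\mathbf P_r(\ell^*>0)\preceq R^{-5/4}$, and $\mathbf E_r\ell^{*2}\preceq R^{2d-5/4}$ by Eq. (21). The Cauchy–Schwarz inequality gives

$$\mathbf P_r\big(\tilde\ell\ge R^{d-4\epsilon}\big)\succeq R^{-5/4-6\epsilon}$$

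for arbitrarily large $R$. Every moment of order above $5/(4d)$ is therefore infinite. This completes the proof of Eq. (4).

It remains to prove the upper bound in Eq. (5), for which we use a ring. With probability bounded below, $\Lambda_{2R}\setminus\Lambda_R$ contains a closed circuit and $\Lambda_{3R}\setminus\Lambda_{2R}$ contains an open one. Take the innermost such closed circuit, and the innermost open circuit $\mathcal O$ surrounding it. Each site of $\mathcal O$ touches the closed cluster inside, and the sites outside $\mathcal O$ are unconditioned.

By RSW, with probability bounded below, there are also a closed circuit in $\Lambda_{5R}\setminus\Lambda_{4R}$ and closed paths running from it to $\mathcal O$ through the left and right corridors $\pm[R,5R]\times[-R/2,R/2]$. They end next to sites $p,p'$ of $\mathcal O$ at distance at least $R$. The cluster of $\mathcal O$ then consists of two connected networks $G_1$ and $G_2$ that share only $p$ and $p'$.

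Closing at most twelve sites turns either network into a complete cluster with wells $p,p'$. By Eqs. (11) and (12), their resistances $\rho_1,\rho_2$ are both $R^{\zeta+o(1)}$. By the definition of $c_x$, the unit flow through $G_1$ has $L\succeq R^{c_{\tilde\ell}}$, and the unit flow through $G_2$ has median traveling time $\succeq R^{c_{\tilde t}}$.

Let $h$ be the potential of the unit flow through $G_1$. If the wells are moved to $a,b\in G_1$, reciprocity shows that the current through $G_2$ is

$$I_{ab}=\frac{|h(a)-h(b)|}{\rho_1+\rho_2}.$$

The tracer crosses $G_2$ with probability $I_{ab}$, and there it is slowed by the factor $1/I_{ab}$. So for every $k>0$, when $I_{ab}>0$,

$$\langle\tilde t^{\,k}\rangle\succeq I_{ab}^{\,1-k}R^{kc_{\tilde t}}.$$

For each bond carrying current under $h$, let $a$ be its upstream end. Follow a streamline through the bond to its first site $b$ at distance $r$ from $a$. This is possible for all but $O(1)$ bonds, and each pair arises $O(1)$ times. The drop $h(a)-h(b)$ is at least the current in the bond, and it is a sum of boundedly many nearby currents. Summing over these pairs,

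$$\sum I_{ab}\succeq R^{c_{\tilde\ell}-\zeta},\qquad\sum I_{ab}^2\le\frac{C\rho_1}{(\rho_1+\rho_2)^2}\preceq R^{-\zeta}.$$

Hölder's inequality gives $\sum I_{ab}^{1-k}\ge(\sum I_{ab})^{1+k}/(\sum I_{ab}^2)^k\succeq R^{(1+k)c_{\tilde\ell}-\zeta}$. Averaging over the $O(R^2)$ positions of $a$, we find

$$\mathbf E_r\,\tilde t^{\,k}\succeq R^{\,k(c_{\tilde t}+c_{\tilde\ell})-(2+\zeta-c_{\tilde\ell})}.\tag{26}$$

The left side does not depend on $R$, so it is infinite whenever the exponent is positive. This proves Eq. (5), and Eq. (6) follows from Eq. (15).

Several questions remain. We have not computed $d_{\tilde\ell}$ or proved the scaling form (1), and for $t_{min}$ we have only an inequality. Of the relation $d_{\tilde t}=d_B$ proposed in Ref. [1], we have proved only $d_{\tilde t}\le d_B$. If that relation and Eq. (1) hold, our bounds give $g_{\tilde t}<1.757<1.760<g_{t_{min}}$, so the two times have different tails. A proof of the relation appears to require a lower bound on the current in a typical backbone bond, which is still open.

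---

[1] Y. Lee, J. S. Andrade Jr., S. V. Buldyrev, N. V. Dokholyan, S. Havlin, P. R. King, G. Paul, and H. E. Stanley, Phys. Rev. E **60**, 3425 (1999).

[2] J. S. Andrade Jr. *et al.*, Phys. Rev. E **62**, 8270 (2000).

[3] E. López *et al.*, Phys. Rev. E **67**, 056314 (2003). This work relates very long traveling times to the multifractal distribution of currents.

[4] E. López, S. V. Buldyrev, L. A. Braunstein, S. Havlin, and H. E. Stanley, arXiv:cond-mat/0510127.

[5] P. Grassberger, arXiv:cond-mat/9906309; R. M. Ziff, arXiv:cond-mat/9907305. The four-arm mechanism for long paths comes from these works.

[6] P. Nolin, W. Qian, X. Sun, and Z. Zhuang, arXiv:2309.05050, Theorem 1.1.

[7] I. Đanković, M. Markering, J. Miller, and Y. Yuan, arXiv:2604.14122, Theorem 1.1 and Corollary 1.2. The range of $\zeta$, quoted in their Sec. 1.4, is due to Miller and Yuan.

[8] P. Grassberger, Physica A **262**, 251 (1999).

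[9] H. Kesten, Commun. Math. Phys. **109**, 109 (1987); P. Nolin, Electron. J. Probab. **13**, 1562 (2008).

[10] G. F. Lawler, O. Schramm, and W. Werner, Electron. J. Probab. **7**, no. 2 (2002); S. Smirnov and W. Werner, Math. Res. Lett. **8**, 729 (2001).

[11] V. Beffara and P. Nolin, Ann. Probab. **39**, 1286 (2011).

[12] R. Lyons and Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016). For the mean traveling time as volume divided by flux, see J. Koplik, S. Redner, and D. Wilkinson, Phys. Rev. A **37**, 2619 (1988).

[13] For one arm, see B. G. Nguyen, J. Stat. Phys. **50**, 715 (1988), and D. Kiss, Electron. Commun. Probab. **19**, no. 32 (2014).

[14] The truncation is in the spirit of the Hoffmann-Jørgensen inequality. Superpolynomial tail bounds for resistances are also proved in Ref. [7]; we derive the forms we need from its main theorem.

[15] C. Garban, G. Pete, and O. Schramm, Acta Math. **205**, 19 (2010), Corollaries 1.2 and 8.1.

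[16] The identity is immediate from the Fourier–Walsh expansion. For its use in percolation, see V. Tassion and H. Vanneuville, arXiv:2011.04572.
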